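\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\Yb}{\overline Y}
\newcommand{\Yh}{\hat{\overline Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\title{\textbf{On minimax estimation of the mean of infinite dimensional data in finite populations at high confidence levels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean of a finite population of elements of a Hilbert space is to be estimated from a fraction $f$ of its units, given only bounds on the covariance operator. We find the exact leading term of the smallest error that can be guaranteed with probability $1-\delta$. The minimum is over all estimators and all sampling designs, including sequential ones. The result holds when the effective rank is large and $\log(1/\delta)$ is larger still, but small compared with the population size. The normal approximation with the finite population correction predicts a squared error proportional to $(1-f)/f$. We show that this prediction can be met if and only if $f\le1/2$. Below one half, the Horvitz--Thompson estimator fails to meet it, and we construct a reweighted estimator that does. Above one half, $(1-f)/f$ must be replaced by the larger Kearns--Saul constant, and no strategy improves on the sample mean. For real valued data, the transition occurs instead at $f=(3-\sqrt3)/2$. We also solve the problem for stratified populations with covariates and obtain the optimal allocation, which can differ from that of Neyman.
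\end{abstract}

\section{Introduction}\label{sec:intro}

Surveys of curves, such as electricity consumption profiles, have led to a sampling theory for infinite dimensional study variables. Asymptotic normality was established in \cite{CJ} for the Horvitz--Thompson (HT) estimator of a mean curve, and in \cite{CGL} for a model assisted estimator. Dey and Chaudhuri \cite{DC} worked in a separable Hilbert space. They ranked the HT, Rao--Hartley--Cochran and generalized regression (GREG) estimators, and several designs, by the covariance operators of their Gaussian limits. Such a ranking leaves two questions open. It does not say whether a strategy outside the list is better. Nor does it say what accuracy can be promised with high probability for the population at hand, which may contain a few very large units.

Minimax strategies for squared error loss have a long history (see \cite{BL,CL} and, recently, \cite{AL}). Tail bounds with a finite population correction are available for bounded real variables \cite{Se,BM,SR}. Estimators that reduce the weights of large units were proposed in \cite{Ch,BHR}, and for curves in \cite{CDG}. As far as we know, no strategy has been shown to have the smallest error at a prescribed high confidence level, with the exact constant, when only second moments are bounded and the sampling fraction is not negligible.

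More is known for independent observations. Write $L=\log(1/\delta)$. On the real line, the Gaussian radius $\sigma\sqrt{2L/n}$ was attained by Catoni \cite{Ca} and, with unknown variance, by Lee and Valiant \cite{LV}. Lugosi and Mendelson \cite{LM} attained the Gaussian radius for vectors up to a constant factor, and Gupta, Hopkins and Price \cite{GHP} studied the best value of that factor. The work closest to ours is the preprint \cite{FS}. It attains the Gaussian constant in $\mathbb R^k$ when $k=o(L)$ and $L=o(n)$, without knowledge of the scale, and it too fits weights and controls them by Gaussian averaging. All these results correspond to a vanishing sampling fraction. They do not yield the finite population correction, and the transitions described below do not occur there.

Let $\cP=\{1,\dots,N\}$ be a population with values $Y_1,\dots,Y_N$ in a real separable Hilbert space $\cH$, and let $\Yb$ be their mean. These values are fixed, and all probabilities refer to the sampling. We may observe $n$ units, where $n/N\to f\in(0,1)$. Put
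\begin{equation}\label{eq:c}
\kappa(\pi)=\frac{2\pi-1}{2\pi^2\log\{\pi/(1-\pi)\}},\qquad
c(\pi)=\begin{cases}(1-\pi)/\pi,&0<\pi\le1/2,\\ \kappa(\pi),&1/2<\pi\le1,\end{cases}
\end{equation}
with $\kappa(1/2)=1$ and $\kappa(1)=0$. The function $c$ is continuous and decreasing. Also, $\kappa(\pi)>(1-\pi)/\pi$ for $\pi\in(0,1)$ with $\pi\neq1/2$. Suppose that the population covariance operator has norm at most $\sigma^2$ and trace at most $d\sigma^2$, where $1\ll d\ll L\ll N$. Our main results are as follows.
\begin{itemize}
\item The smallest radius that any design and estimator can guarantee with probability $1-\delta$ is
\[
(1+o(1))\,\sigma\sqrt{2c(f)L/N}.
\]
For stratified populations with covariates, $\sigma^2c(f)$ is replaced by a weighted sum over the strata, minimized over the allocation.
\item The sample mean under simple random sampling without replacement (SRSWOR) has the constant $\kappa(f)$ in place of $c(f)$. It is therefore asymptotically minimax exactly when $f\ge1/2$.
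\item In every dimension larger than one, a bound on the covariance operator of the Gaussian limit yields the Gaussian radius if and only if all strata are sampled at the same rate, and this rate is at most $1/2$. For real valued data from one stratum, the threshold is $(3-\sqrt3)/2$.
\end{itemize}
Section~\ref{sec:est} defines the estimator. Section~\ref{sec:main} contains a finite sample inequality for it and the comparison of strategies. Section~\ref{sec:num} illustrates the results numerically. The designs are described in Appendix A, and all proofs are given in Appendix B.

\section{A reweighted estimator based on infinite dimensional data}\label{sec:est}

We write $\|\cdot\|$ for the norm of $\cH$ and for the operator norm, and $(x\otimes y)u=\ip xu y$. For self-adjoint operators, $S\preceq T$ means that $T-S$ is non-negative definite.

Let $s$ be a Poisson sample with inclusion probabilities $\pi_i\in(0,1]$. Let $M_1,\dots,M_N\in\cH$ be predictions chosen before $s$ is drawn, and put $e_i=Y_i-M_i$. We consider estimators of the form
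\begin{equation}\label{eq:est}
\Yh=N^{-1}\sum_{i=1}^NM_i+N^{-1}\sum_{i\in s}\big\{1+w_i(\pi_i^{-1}-1)\big\}e_i,\qquad 0<w_i\le1 .
\end{equation}
If every $w_i$ is $1$, this is the difference estimator. It is then the HT estimator when $M_i=0$, and it has the GREG form when the $M_i$ come from a regression. In general, a sampled unit represents itself in full, and $w_i$ reduces the extent to which it represents other units. This form is familiar from robust survey estimation \cite{Ch}.

To choose the $w_i$, we split $c$ into the two non-negative parts
\[
b(\pi)=\frac{\max(1-2\pi,0)}{3\pi},\qquad a(\pi)=c(\pi)-b(\pi).
\]
Thus $a(\pi)=(2-\pi)/(3\pi)$ for $\pi\le1/2$. For $t\ge0$, let
\[
\omega(t)=\int_0^\infty\frac{e^{-x}}{1+tx}\,dx,\qquad
F(t)=\int_0^t\!\!\int_0^\infty\frac{e^{-x}}{(1+rx)^2}\,dx\,dr .
\]
The function $F$ is increasing and strictly concave, and integration by parts gives
\begin{equation}\label{eq:F}
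tF'(t)=1-\omega(t).
\end{equation}
Fix $\lambda,\gamma>0$. For a non-negative definite operator $G$ on the span of $\{e_i:i\in s\}$, put
\[
t_i(G)=\frac{b(\pi_i)}{2\pi_i}\big\{\ip{Ge_i}{e_i}+\gamma^{-1}\|e_i\|^2\big\}.
\]
We let
\begin{equation}\label{eq:w}
\hat G\ \text{ maximize }\ \sum_{i\in s}F(t_i(G))\ \text{ subject to }\ \tr G\le\lambda^2,\qquad w_i=\omega(t_i(\hat G)).
\end{equation}
This is a concave maximization over matrices of order at most $|s|$. The weights are unique because $F$ is strictly concave. Units with $\pi_i\ge1/2$ always receive $w_i=1$. The other units lose weight mainly in the directions where the sample is most dispersed. The construction is related to the soft trimming of \cite{LV}, to spectral reweighting in robust estimation (see, e.g., \cite{DKP}), and to \cite{FS}. What is specific to finite populations is the dependence on $\pi_i$ in \eqref{eq:est} and \eqref{eq:w}.

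\section{Comparison of sampling strategies at high confidence levels}\label{sec:main}

Our first result holds for every population and every sample size. Let
\[
A=\sum_{i=1}^Na(\pi_i)\,e_i\otimes e_i,\qquad B=\sum_{i=1}^Nb(\pi_i)\,e_i\otimes e_i .
\]

\begin{proposition}\label{prop:main}
Under Poisson sampling, for any $\lambda,\gamma>0$ and $\delta\in(0,1)$, the estimator defined by \eqref{eq:est} and \eqref{eq:w} satisfies
\begin{equation}\label{eq:gen}
N\|\Yh-\Yb\|\le\frac L\lambda+\frac\lambda2\big(\|A\|+\|B\|\big)+\frac{3\gamma\lambda}2+\frac{\tr(A+B)}{2\gamma\lambda}
\end{equation}
with probability at least $1-\delta$. In particular, suppose that $\|A\|+\|B\|\le v$ and $\tr(A+B)\le\tau$, where $v,\tau>0$. With $\lambda=\sqrt{2L/v}$ and $\gamma=\lambda^{-1}\sqrt{\tau/3}$, the right side of \eqref{eq:gen} is at most $\sqrt{2vL}+\sqrt{3\tau}$.
\end{proposition}

When all $\pi_i\le1/2$, the operator $A+B$ is the exact covariance operator of the difference estimator of the population total. If the $\pi_i$ are also equal, then $\|A\|+\|B\|=\|A+B\|$. The term involving $L$ is then the Gaussian one, with the finite population correction included. The role of one half can be seen from the identity
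\[
(I/\pi-1)^2=1+(1-2\pi)I/\pi^2,\qquad I\in\{0,1\}.
\]
The random part of this square is observed, and its coefficient is non-negative precisely when $\pi\le1/2$. In that case, its contribution can be offset by reducing weights.

We now formulate the minimax problem. Let $\cP$ be divided into strata $\cP_1,\dots,\cP_K$ of sizes $N_1,\dots,N_K$. Each unit has a known covariate $Z_i\in\mathbb R^p$ with first coordinate $1$. Let $r_i$, $i\in\cP_h$, be the residuals from the least squares regression of $Y$ on $Z$ in the whole of stratum $h$. Define
\[
\Sigma_h=N_h^{-1}\sum_{i\in\cP_h}r_i\otimes r_i,\qquad
\cY=\big\{(Y_1,\dots,Y_N):\|\Sigma_h\|\le\sigma_h^2,\ \tr\Sigma_h\le d\sigma_h^2\text{ for all }h\big\}.
\]
For $K=p=1$, $\Sigma_1$ is the population covariance operator, and we write $\sigma$ for $\sigma_1$.

A \emph{strategy} consists of a possibly sequential design and an arbitrary estimator (see Appendix A). It \emph{guarantees} the radius $r$ if $P(\|\Yh-\Yb\|>r)\le\delta$ for every population in $\cY$. Let $R$ be the infimum of the radii guaranteed by strategies that observe at most $n$ units. For an allocation $\phi\in(0,1]^K$, let $R_\phi$ be the same infimum over strategies that observe at most $\phi_hN_h$ units of $\cP_h$ for each $h$. Limits are taken along a sequence of such problems with $N\to\infty$.

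\begin{assumption}\label{a1}
The integers $K,p$ and the constants $\sigma_h>0$ are fixed, $N_h/N\to W_h>0$, and $n/N\to f\in(0,1)$.
\end{assumption}
\begin{assumption}\label{a2}
$L\to\infty$, $L/N\to0$, $d\ge1$ and $d/L\to0$.
\end{assumption}
\begin{assumption}\label{a3}
$\cH$ is infinite dimensional, and $d\to\infty$.
\end{assumption}

The covariates are otherwise unrestricted, and no moment beyond the second is bounded. Assumption~\ref{a2} says that the error is governed by the confidence level and not by the trace. Assumption~\ref{a3} allows $d$ to grow arbitrarily slowly. Put
\[
V(\phi)=\sum_{h=1}^KW_h\sigma_h^2\,c(\phi_h),\qquad
V^*(f)=\min\Big\{V(\phi):\phi\in(0,1]^K,\ \sum_{h=1}^KW_h\phi_h\le f\Big\}.
\]

\begin{theorem}\label{thm:minimax}
Suppose that Assumptions \ref{a1}--\ref{a3} hold. Then
\[
\frac{NR^2}{2L}\to V^*(f),\qquad\text{and}\qquad \frac{NR_\phi^2}{2L}\to V(\phi)\ \text{ for every }\phi\in(0,1]^K .
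\]
These limits are approached arbitrarily closely by a non-sequential strategy, which consists of a small pilot sample, stratified SRSWOR and the estimator \eqref{eq:est}. The upper bounds do not require Assumption \ref{a3}.
\end{theorem}

The lower bound comes from populations with several groups of large units that point in orthogonal directions. One group is more numerous than the others. With probability slightly above $\delta$, the sample shows about the same number of units from every group, and it does not reveal in which direction the estimate should be corrected. A simplex of alternatives was used in \cite{GHP} for a contamination problem.

Theorem~\ref{thm:minimax} also determines the best design. The allocation of Neyman \cite{Ne} is the unique minimizer of $\sum_hW_h\sigma_h^2(1-\phi_h)/\phi_h$ under the constraints in $V^*(f)$. By \eqref{eq:c}, $V^*(f)$ equals Neyman's minimum if and only if none of his fractions lies in $(1/2,1)$, and it is strictly larger otherwise. In the heteroscedastic model of \cite{DC}, with strata formed by the values $X_h$ of the size variable, $\sigma_h$ is proportional to $X_h^\eta$. Fractions proportional to $X_h^\eta$ are then optimal among all designs, provided that none of them exceeds one half.

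We next determine what is lost by using the usual estimator.

\begin{theorem}\label{thm:HT}
Suppose that $K=p=1$ and that Assumptions \ref{a1} and \ref{a2} hold. Let $R_{HT}$ be the smallest radius guaranteed by the sample mean under SRSWOR. Then $NR_{HT}^2/(2L\sigma^2)\to\kappa(f)$. If Assumption \ref{a3} also holds, then $R_{HT}/R\to1$ if and only if $f\ge1/2$.
\end{theorem}

The comparisons in \cite{DC} use only the covariance operator of the Gaussian limit. One may ask whether this operator alone determines the attainable accuracy. For $\phi\in(0,1)^K$, put
\[
C=\sum_{h=1}^K\frac{N_h}N\,\frac{1-\phi_h}{\phi_h}\,\Sigma_h .
\]
This is the usual approximation to the covariance operator of $\sqrt N$ times the error of the GREG estimator under stratified SRSWOR. Fix $\sigma>0$. Define $R'_\phi$ in the same way as $R_\phi$, with $\cY$ replaced by the class of populations satisfying $\|C\|\le\sigma^2$ and $\tr C\le d\sigma^2$.

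\begin{theorem}\label{thm:gauss}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, $\dim\cH\ge2$ and $d\ge2$. If $\phi_1=\dots=\phi_K\le1/2$, then $N(R'_\phi)^2/(2L)\to\sigma^2$. For every other $\phi\in(0,1)^K$, we have $\liminf N(R'_\phi)^2/(2L)>\sigma^2$.
\end{theorem}

Thus, with unequal probabilities, the Gaussian radius cannot be guaranteed from a bound on $C$ alone, even if all fractions are below one half. In particular, $\|A\|+\|B\|$ cannot be replaced by $\|A+B\|$ in Proposition~\ref{prop:main}.

Real valued data behave differently. Put
\begin{equation}\label{eq:y}
y_f(z)=\log\Big\{(1-f)\cosh z+\sqrt{f^2+(1-f)^2\sinh^2z}\Big\},\qquad c_1(f)=\sup_{z>0}\frac{2y_f(z)}{z^2}.
\end{equation}

\begin{theorem}\label{thm:scalar}
Suppose that $\cH=\mathbb R$, $K=p=1$, and Assumptions \ref{a1} and \ref{a2} hold. Then $NR^2/(2L\sigma^2)\to c_1(f)$. Moreover, $c_1(f)=(1-f)/f$ for $f\le f_1=(3-\sqrt3)/2$, and $c_1(f)>(1-f)/f$ for $f>f_1$.
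\end{theorem}

Table~\ref{tab:1} collects the results for one stratum. For $1/2<f\le f_1\approx0.634$, each coordinate of the mean can be estimated with Gaussian accuracy, but the mean itself cannot.

\begin{table}[h]
\centering
\caption{Limiting behaviour of $N(\text{radius})^2/(2L\sigma^2)$ for $K=p=1$}\label{tab:1}
\medskip
\begin{tabular}{lccc}
\hline
&$f\le1/2$&$1/2<f\le f_1$&$f>f_1$\\
\hline
Minimax, $\cH=\mathbb R$&$(1-f)/f$&$(1-f)/f$&$c_1(f)$\\
Minimax, $\dim\cH\ge2$ and $d\ge2$&$(1-f)/f$&$>(1-f)/f$&$>(1-f)/f$\\
Minimax, Assumption \ref{a3}&$(1-f)/f$&$\kappa(f)$&$\kappa(f)$\\
Sample mean&$\kappa(f)$&$\kappa(f)$&$\kappa(f)$\\
\hline
\end{tabular}
\end{table}

Some questions remain open. Our optimal strategy uses the bounds $\sigma_h$ and $d$, although \eqref{eq:gen} stays valid for any tuning. We do not determine the exact constant when $d$ is comparable to $L$ or larger, and we do not claim that the factor $3$ in Proposition~\ref{prop:main} is sharp. For fixed $d\ge2$, $\dim\cH\ge2$ and $f>1/2$, we obtain only upper and lower bounds for the constant.

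\section{Numerical illustration}\label{sec:num}

Table~\ref{tab:2} evaluates the constants. At $f=0.1$, the squared radius of the sample mean is about twice the minimax value. At $f=0.9$, the minimax value is about twice the Gaussian prediction.

\begin{table}[h]
\centering
\caption{The Gaussian, minimax and sample mean constants}\label{tab:2}
\medskip
\begin{tabular}{lccccccc}
\hline
$f$&0.01&0.1&0.25&0.5&0.75&0.9&0.99\\
\hline
$(1-f)/f$&99&9&3&1&0.333&0.111&0.010\\
$c(f)$&99&9&3&1&0.405&0.225&0.109\\
$\kappa(f)$&1066&18.2&3.64&1&0.405&0.225&0.109\\
\hline
\end{tabular}
\end{table}

Next, consider two strata with $(W_1,W_2)=(0.1,0.9)$ and $(\sigma_1,\sigma_2)=(9,1)$, and let $f=0.18$. Neyman's allocation is $\phi=(0.9,0.1)$. The normal approximation assigns it the value $9$, but $V(\phi)\approx9.92$. Complete enumeration of the first stratum gives $\phi=(1,4/45)$ and $V(\phi)=9.225$. The two criteria therefore rank these designs in opposite orders.

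\section*{Appendix A: Sampling designs considered in the paper}

\noindent\textbf{Poisson sampling.} The indicators $I_i$ of the events $\{i\in s\}$ are independent, with means $\pi_i$.

\medskip\noindent\textbf{Stratified SRSWOR.} Each stratum is put in a uniformly random order, independently of the others, and the first $n_h$ units of $\cP_h$ are observed. Let $D_1,\dots,D_K$ be independent of each other and of these orders, with $D_h$ binomial with parameters $N_h$ and $\pi_h$. The first $D_h$ units of the strata form a Poisson sample. It is contained in the observed sample when $D_h\le n_h$ for all $h$.

\medskip\noindent\textbf{Volume sampling.} Given a matrix $Z$ of full column rank $p$, a set $T$ of $p$ rows is chosen with probability proportional to $\det(Z_T)^2$.

\medskip\noindent\textbf{Sequential strategies.} Distinct units are observed one at a time. The next unit, the decision to stop and the final estimate are measurable functions of the labels and values seen so far, the strata, the covariates and an independent random variable.

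\section*{Appendix B: Lemmas and proofs of the proposition and theorems}

We first record four known results.

\begin{lemma}\label{lem:known}
\begin{itemize}
\item[(a)] (Delyon \cite{De}) For every real $x$, $\log(1+x+x^2/3)\ge x-x^2/6$.
\item[(b)] (Kearns and Saul \cite{KS}; see also \cite{BK}) If $I$ is Bernoulli with mean $\pi$, then $E\exp\{z(I/\pi-1)\}\le\exp\{\kappa(\pi)z^2/2\}$ for every real $z$.
\item[(c)] (See \cite{CG}) Let $U(\vartheta)>0$ be jointly measurable random variables with $EU(\vartheta)\le1$, and let $\mu_0$ be a fixed probability measure on the index set. With probability at least $1-\delta$,
\[
\int\log U\,d\mu\le L+\mathrm{KL}(\mu\|\mu_0)
\]
for all probability measures $\mu$ for which the integral exists. Here $\mathrm{KL}$ is the Kullback--Leibler divergence.
\item[(d)] (Derezi\'nski and Warmuth \cite{DW}) Let $\beta$ be the least squares coefficient of a real vector $y$ on $Z$. Under volume sampling, $\tilde\beta=Z_T^{-1}y_T$ satisfies $E\tilde\beta=\beta$ and $E\|Z(\tilde\beta-\beta)\|^2\le p\|y-Z\beta\|^2$.
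\end{itemize}
\end{lemma}

The next lemma supplies the predictions $M_i$. Its proof uses the median of means argument of \cite{LM}.

\begin{lemma}\label{lem:pilot}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, and let $\epsilon>0$. There are a constant $\epsilon_0>0$ and a pilot sample of at most $\epsilon N$ units, yielding predictions $M_i$, with the following property for all large $N$. For every population in $\cY$, with probability at least $1-e^{-\epsilon_0N}$,
\[
\sum_{i\in\cP_h}(Y_i-M_i)\otimes(Y_i-M_i)=N_h(\Sigma_h+\Delta_h),\qquad\Delta_h\succeq0,\quad\tr\Delta_h\le\epsilon\qquad\text{for all }h.
\]
\end{lemma}

\begin{proof}
Fix $h$. After a linear change of covariates, the covariate matrix $Z$ of the stratum has $p_h\le p$ columns and satisfies $Z^{\top}Z=N_h\mathrm{Id}$. Let $\beta\in\cH^{p_h}$ be the least squares coefficient, and let $\xi=Z_T^{-1}Y_T$ be obtained by volume sampling. Apply Lemma~\ref{lem:known}(d) to the real variables $\ip{Y_i}u$. This gives $E\xi=\beta$ and $E\sum_j\ip{\xi_j-\beta_j}u^2\le p\ip{\Sigma_hu}u$ for all $u\in\cH$. Hence the covariance operator of $\xi$ has norm at most $v_0=p^2\sigma_h^2$ and trace at most $dv_0$.

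Put $r=\sqrt\epsilon/4$, $\ell=\lceil128v_0/\epsilon\rceil$ and $k=\lfloor\epsilon N/(Kp\ell)\rfloor$. Then $k\ge32d$ for large $N$. Let $\bar\xi_1,\dots,\bar\xi_k$ be independent averages, each of $\ell$ independent copies of $\xi$. Let $\chi(x)=\min\{1,\max(x/r-1,0)\}$, and put
\[
\Psi=\sup_{\|u\|=1}k^{-1}\sum_{l=1}^k\chi(\ip u{\bar\xi_l-\beta}),
\]
where $u$ now ranges over $\cH^{p_h}$. Chebyshev's inequality, symmetrization and the contraction principle give
\[
E\Psi\le\frac{v_0}{\ell r^2}+\frac2r\sqrt{\frac{dv_0}{k\ell}}\le\frac14 .
\]
By the bounded differences inequality, $P(\Psi\ge1/2)\le e^{-k/8}$.

Call $\beta'$ central if, for every unit vector $u$, fewer than $k/2$ indices $l$ satisfy $\ip u{\bar\xi_l-\beta'}\ge2r$. If $\Psi<1/2$, then $\beta$ is central. Any two central points are within distance $4r$, as one sees by taking $u$ and $-u$ along their difference. Let $\hat\beta$ be a central point if there is one, and $0$ otherwise, and put $M_i=\sum_jZ_{ij}\hat\beta_j$. Since the residuals are orthogonal to the columns of $Z$, the stated identity holds with $\Delta_h=\sum_j(\hat\beta_j-\beta_j)\otimes(\hat\beta_j-\beta_j)$. When $\Psi<1/2$, we have $\tr\Delta_h\le16r^2=\epsilon$. A union bound over the strata completes the proof.
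\end{proof}

The lower bounds are expressed through the function
\[
J_\phi(g)=(g-\phi)\log\frac{g-\phi}{1-\phi}-g\log g,\qquad 0<\phi<1,\quad g>\phi .
\]
It equals $g$ times the divergence of the Bernoulli law with mean $\phi/g$ from that with mean $\phi$, so it is positive for $g\ne1$. We also set $J_1(1)=0$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
J_\phi(1+x)=\frac{\phi x^2}{2(1-\phi)}\big\{1-\varrho(\phi)x+O(x^2)\big\},\qquad\varrho(\phi)=\frac{2-\phi}{3(1-\phi)} .
\end{equation}
From this and by direct substitution,
\begin{equation}\label{eq:ratio}
\frac{(g-1)^2}{2gJ_\phi(g)}\ \text{ tends to }\frac{1-\phi}\phi\text{ as }g\to1,\ \text{ and equals }\kappa(\phi)\text{ at }g=\frac\phi{1-\phi}\text{ if }\phi\ne\frac12 .
\end{equation}

\begin{lemma}\label{lem:LR}
Suppose that $L\to\infty$, $L/N'\to0$ and $n'/N'\to\phi\in(0,1)$. Fix finitely many pairs $m_j>0$, $g_j>\phi$. Two urns contain $N'$ balls each. The first has $\lfloor m_jL\rfloor$ balls of colour $j$, the second has $\lfloor m_jg_jL\rfloor$, and all other balls are white. Let $Q_0$ and $Q_1$ be the respective laws of the colours in $n'$ successive draws without replacement. Then
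\[
L^{-1}\log(Q_1/Q_0)\to-\sum_jm_jJ_\phi(g_j)\qquad\text{in $Q_0$-probability.}
\]
\end{lemma}

\begin{proof}
Let $\nu_j$ be the number of draws of colour $j$. Under $Q_0$, we have $\nu_j/L\to\phi m_j$ in probability by Chebyshev's inequality. The likelihood ratio is a product, over all colours, of ratios of falling factorials. By Riemann approximation, the logarithm of the factor for colour $j$, divided by $L$, converges to
\[
m_j\int_0^\phi\log\frac{g_j-x}{1-x}\,dx=-m_jJ_\phi(g_j)-m_j(g_j-1)\log(1-\phi).
\]
Let the urns contain $N_0$ and $N_0+D$ white balls, so that $D=-L\sum_jm_j(g_j-1)+O(1)$. The number $\nu_0$ of white draws satisfies $\nu_0/N_0\to\phi$. The logarithm of the white factor is therefore
\[
\sum_{l=0}^{\nu_0-1}\log\Big(1+\frac D{N_0-l}\Big)=-D\log(1-\phi)+o(L).
\]
Adding these terms proves the lemma.
\end{proof}

We use Lemma~\ref{lem:LR} as follows. Suppose that the draws are made from finitely many independent urns, and that the total cost $\sum m_jJ_\phi(g_j)$ over all of them is less than $1$. Consider any events that depend on the draws and on independent randomization, and whose probabilities under $Q_0$ are bounded away from $0$. Their probabilities under $Q_1$ then exceed $e^{-L}=\delta$ for all large $N$.

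For the next lemma, fix finitely many \emph{types} $(h_j,v_j,m_j)$. Here $h_j$ is a stratum, $m_j>0$, and the $v_j\in\cH$ are non-zero and distinct within each stratum. For a vector $g=(g_j)$, put
\[
\mu(g)=\sum_jm_jg_jv_j,\qquad S_h(g)=\sum_{j:h_j=h}m_jg_j\,v_j\otimes v_j,\qquad
\mathcal J_\phi(g)=\sum_jm_jJ_{\phi_{h_j}}(g_j).
\]
Whenever $\mathcal J_\phi(g)$ appears, it is understood that $g_j>\phi_{h_j}$ if $\phi_{h_j}<1$, and $g_j=1$ if $\phi_{h_j}=1$.

\begin{lemma}\label{lem:lower}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Let $\cG$ be a finite set of allocations, and let $n_h(\phi)\le N_h$ be integers with $n_h(\phi)/N_h\to\phi_h$. Consider the strategies that in each run observe, for some $\phi\in\cG$, at most $n_h(\phi)$ units of every stratum $h$.

For each $\phi\in\cG$, let $\mathcal A_\phi$ be a finite set of vectors $g$ with $\mathcal J_\phi(g)<1$. Let $\rho_\phi$ be the radius of the smallest ball containing $\{\mu(g):g\in\mathcal A_\phi\}$. Suppose that, for large $N$, a class contains all populations which satisfy, for some $g\in\bigcup_\phi\mathcal A_\phi$,
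\begin{equation}\label{eq:class}
N_h\Sigma_h\preceq NS_h(g)\qquad\text{for all }h .
\end{equation}
Then the infimum $R$ of the radii that these strategies guarantee on the class satisfies
\[
\liminf NR^2/L\ge\min_{\phi\in\cG}\rho_\phi^2 .
\]
If $\cG=\{\phi\}$, the condition $\mathcal J_\phi(g)<1$ may be dropped, and the bound becomes $\rho_\phi^2/\max_{g\in\mathcal A_\phi}\mathcal J_\phi(g)$, provided that the maximum is positive.
\end{lemma}

\begin{proof}
For a vector $g$, give the value $v_j\sqrt{N/L}$ to $\lfloor m_jg_jL\rfloor$ units of stratum $h_j$, for each $j$, and give the value $0$ to all other units. Since $N_h\Sigma_h\preceq\sum_{i\in\cP_h}Y_i\otimes Y_i$, every arrangement of these values within the strata satisfies \eqref{eq:class}. Every arrangement also has the same mean
\[
\Yb(g)=\sqrt{L/N}\,\{\mu(g)+o(1)\}.
\]
Let $P_g$ be the law of the experiment when the arrangement is uniformly random. Let $P_0$ be the law obtained with all $g_j=1$; that population need not belong to the class.

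Whichever new unit of a stratum is requested, its value is uniform among the values remaining in that stratum. We may therefore answer the successive requests in stratum $h$ by successive draws from an urn, with independent urns for different strata.

Fix a strategy. Let $\Phi$ be the first allocation, in a fixed ordering of $\cG$, whose limits $n_h(\Phi)$ are respected by the run. Fix $\epsilon>0$. For large $N$, the events
\[
\mathcal E_{\phi,g}=\big\{\Phi=\phi,\ \|\Yh-\Yb(g)\|\ge(\rho_\phi-\epsilon)\sqrt{L/N}\big\},\qquad\phi\in\cG,\ g\in\mathcal A_\phi,
\]
cover the sample space, by the definition of $\rho_\phi$. Hence one of them has $P_0$-probability at least $1/\sum_\phi|\mathcal A_\phi|$.

This event is determined by the randomization of the strategy and the first $n_h(\phi)$ draws from each urn. In strata with $\phi_h=1$, the urns under $P_0$ and $P_g$ are identical. Lemma~\ref{lem:LR}, applied to the other strata, gives $P_g(\mathcal E_{\phi,g})>\delta$ for all $N$ beyond a value that does not depend on the strategy. For at least one fixed arrangement, the error is then at least $(\rho_\phi-\epsilon)\sqrt{L/N}$ with probability greater than $\delta$. This proves the first assertion.

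For the second, replace $(m_j,v_j)$ by $(xm_j,v_j/\sqrt x)$, where $x>0$. This leaves $S_h(g)$ unchanged and multiplies both $\mathcal J_\phi(g)$ and $\rho_\phi^2$ by $x$. Let $x$ increase to $1/\max_g\mathcal J_\phi(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\cH_0$ be the span of $e_1,\dots,e_N$. It is finite dimensional, and we may assume that it is non-zero. For $\vartheta=(\theta,\theta',\theta'')\in\cH_0^3$, put
\[
z_i=\ip\theta{e_i},\quad\zeta_i=\tfrac12\big(\ip{\theta'}{e_i}^2+\ip{\theta''}{e_i}^2\big),\quad k_i=\frac{b(\pi_i)}{2\pi_i},\quad\eta_i=\frac1{1+k_i\zeta_i}.
\]
We first construct positive variables $U_i(\vartheta)$, each a function of $I_i$, such that $EU_i\le1$ and
\begin{align}\label{eq:unit}
\log U_i\ge{}&I_i\big\{\eta_i(\pi_i^{-1}-1)z_i+\log(1+k_i\zeta_i)-k_i\eta_i^2z_i^2\big\}-(1-I_i)z_i\nonumber\\
&-\tfrac12a(\pi_i)z_i^2-\tfrac12b(\pi_i)\zeta_i .
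\end{align}
We omit the index $i$ during the construction, and write $X=(I/\pi-1)z$.

If $\pi>1/2$, then $k=0$ and the right side of \eqref{eq:unit} is $X-\kappa(\pi)z^2/2$. By Lemma~\ref{lem:known}(b), we may take its exponential as $U$.

If $\pi\le1/2$, then $k=(1-2\pi)/(6\pi^2)\ge0$, and we take
\[
U=\Big(1+X+\frac{X^2}3+k\zeta I\Big)\exp\Big\{-\frac{(1-\pi)z^2}{3\pi}-\pi k\zeta\Big\}.
\]
The first factor is at least $1/4$. Its mean is $1+(1-\pi)z^2/(3\pi)+\pi k\zeta$, so $EU\le1$. When $I=0$, we have $X=-z$, and the logarithm of the first factor is at least $-z-z^2/6$ by Lemma~\ref{lem:known}(a). When $I=1$, the first factor equals
\[
(1+k\zeta)(1+\eta X+\eta X^2/3)\ge(1+k\zeta)(1+\eta X+\eta^2X^2/3).
\]
In this case $X^2/6=kz^2+z^2/6$. By Lemma~\ref{lem:known}(a) and $\eta\le1$, the logarithm of the first factor is at least
\[
\log(1+k\zeta)+\eta X-k\eta^2z^2-z^2/6 .
\]
Finally, $1/6+(1-\pi)/(3\pi)=a(\pi)/2$ and $\pi k=b(\pi)/2$. This proves \eqref{eq:unit}.

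The $U_i$ are independent, so Lemma~\ref{lem:known}(c) applies to their product. Let $\mu_0$ make $\theta,\theta',\theta''$ independent $N(0,\gamma^{-1}\mathrm{Id})$ vectors in $\cH_0$. Consider a sample in the event given by that lemma. Let $u\in\cH_0$ be a unit vector with $\ip u{\Yh-\Yb}=\|\Yh-\Yb\|$, and extend $\hat G$ by zero to $\cH_0$. Let $\mu$ make the three vectors independent, with
\[
\theta\sim N(\lambda u,\gamma^{-1}\mathrm{Id}),\qquad\theta',\theta''\sim N(0,\gamma^{-1}\mathrm{Id}+\hat G).
\]
Then
\[
\mathrm{KL}(\mu\|\mu_0)=\tfrac12\gamma\lambda^2+\gamma\tr\hat G-\log\det(\mathrm{Id}+\gamma\hat G)\le\tfrac32\gamma\lambda^2 .
\]
For $i\in s$, write $t_i=t_i(\hat G)$. Under $\mu$, the variable $k_i\zeta_i$ is $t_i$ times a standard exponential variable, and it is independent of $z_i$. Using \eqref{eq:F} and $\log(1+x)\ge x/(1+x)$, we obtain
\[
\int\eta_i\,d\mu=w_i,\qquad\int\eta_i^2\,d\mu=F'(t_i),\qquad\int\log(1+k_i\zeta_i)\,d\mu\ge1-w_i=t_iF'(t_i).
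\]
Moreover, for every $i$,
\[
\int z_i^2\,d\mu=\lambda^2\ip u{e_i}^2+\gamma^{-1}\|e_i\|^2,\qquad\int\zeta_i\,d\mu=\ip{\hat Ge_i}{e_i}+\gamma^{-1}\|e_i\|^2 .
\]
By \eqref{eq:est}, $N(\Yh-\Yb)=\sum_{i\in s}w_i(\pi_i^{-1}-1)e_i-\sum_{i\notin s}e_i$. Put $\Gamma=\sum_{i\in s}k_iF'(t_i)\,e_i\otimes e_i$. Integrating \eqref{eq:unit} and summing over $i$ gives
\begin{align*}
L+\tfrac32\gamma\lambda^2\ge{}&\lambda N\|\Yh-\Yb\|+\big\{\tr(\hat G\Gamma)-\lambda^2\ip{\Gamma u}u\big\}\\
&-\tfrac12\big\{\lambda^2\ip{Au}u+\tr(\hat GB)+\gamma^{-1}\tr(A+B)\big\}.
\end{align*}
The operator $\Gamma$ is the gradient at $\hat G$ of the objective in \eqref{eq:w}. Hence $\tr(\hat G\Gamma)\ge\tr(G\Gamma)$ for every feasible $G$. Take $G=\lambda^2u'\otimes u'$, where $u'$ is the projection of $u$ on the span of $\{e_i:i\in s\}$. This shows that the first expression in braces is non-negative. Since $\tr(\hat GB)\le\lambda^2\|B\|$, division by $\lambda$ yields \eqref{eq:gen}. The last assertion follows by substitution.
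\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Upper bounds.} Fix an allocation $\phi$ and $\epsilon\in(0,1/2)$. Apply Lemma~\ref{lem:pilot} with a value $\epsilon'\le\epsilon$ so small that the pilot observes at most $\epsilon\phi_hN_h/2$ units of each stratum. Independently, draw a stratified SRSWOR sample of sizes $\lfloor(1-\epsilon)\phi_hN_h\rfloor$. Together, these samples contain at most $(1-\epsilon/2)\phi_hN_h$ units of $\cP_h$.

As in Appendix A, extract a Poisson sample with probabilities $\pi_h=(1-2\epsilon)\phi_h$. By Hoeffding's inequality, it is fully observed except on an event whose probability is exponentially small in $N$. On that event the estimate may be arbitrary.

Condition on a pilot for which the conclusion of Lemma~\ref{lem:pilot} holds. Since $a+b=c$, we have
\[
\|A\|+\|B\|\le v:=\sum_hN_h(\sigma_h^2+\epsilon)\,c(\pi_h),\qquad\tr(A+B)\le dv .
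\]
Apply Proposition~\ref{prop:main} with $\delta/2$ in place of $\delta$. As $L=o(N)$, the total failure probability is at most $\delta$ for large $N$. The strategy therefore guarantees the radius
\[
N^{-1}\sqrt v\,\big\{\sqrt{2(L+\log2)}+\sqrt{3d}\big\}.
\]
Now use $d=o(L)$, and then let $\epsilon\to0$. This gives $\limsup NR_\phi^2/(2L)\le V(\phi)$. If $\phi$ attains $V^*(f)$, the strategy observes at most $n$ units for large $N$. Hence $\limsup NR^2/(2L)\le V^*(f)$.

\emph{Lower bounds.} Let $\cG$ be a finite set of allocations that does not contain $(1,\dots,1)$. Fix $\epsilon\in(0,1)$ and an integer $k\ge2$. Choose orthonormal vectors $u_{\phi l}$, for $\phi\in\cG$ and $1\le l\le k$. For each $\phi\in\cG$ and each $h$ with $\phi_h<1$, relation \eqref{eq:ratio} provides $g_{\phi h}>1$ such that
\[
c_{\phi h}:=\frac{(g_{\phi h}-1)^2}{2g_{\phi h}J_{\phi_h}(g_{\phi h})}\ge(1-\epsilon)\,c(\phi_h).
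\]
Sums over $h$ below are restricted to $\phi_h<1$. Put $V_\phi=\sum_hW_h\sigma_h^2c_{\phi h}$, so that $V_\phi\ge(1-\epsilon)V(\phi)$. Define $m_{\phi h},x_{\phi h}>0$ by
\[
m_{\phi h}J_{\phi_h}(g_{\phi h})=(1-\epsilon)\frac{W_h\sigma_h^2c_{\phi h}}{V_\phi},\qquad m_{\phi h}\,g_{\phi h}\,x_{\phi h}^2=(1-\epsilon)W_h\sigma_h^2 .
\]
Take the types $(h,\,x_{\phi h}u_{\phi l},\,m_{\phi h})$, indexed by $(\phi,h,l)$. The set $\mathcal A_\phi$ has $k$ elements. The $l$th element equals $g_{\phi h}$ on the types $(\phi,h,l)$, as $h$ varies, and equals $1$ on all other types.

Each $g\in\mathcal A_\phi$ has $\mathcal J_\phi(g)=1-\epsilon$. Each $S_h(g)$ has rank at most $k|\cG|$ and norm at most $(1-\epsilon)W_h\sigma_h^2$. Since $d\to\infty$, condition \eqref{eq:class} implies membership of $\cY$ for large $N$.

The $k$ points $\mu(g)$, $g\in\mathcal A_\phi$, are obtained from a common point by adding $\Delta_\phi u_{\phi l}$, where
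\[
\Delta_\phi=\sum_hm_{\phi h}(g_{\phi h}-1)x_{\phi h}=(1-\epsilon)\sqrt{2/V_\phi}\,\sum_hW_h\sigma_h^2c_{\phi h}=(1-\epsilon)\sqrt{2V_\phi}.
\]
They are the vertices of a regular simplex, and $\rho_\phi^2=(1-1/k)\Delta_\phi^2$. Apply Lemma~\ref{lem:lower} with $n_h(\phi)=\lfloor\phi_hN_h\rfloor$, and let $\epsilon\to0$ and $k\to\infty$. For the strategies covered by that lemma, the lower limit of $N(\text{radius})^2/(2L)$ is at least $\min_{\phi\in\cG}V(\phi)$.

The choice $\cG=\{\phi\}$ proves the assertion about $R_\phi$; the case $\phi=(1,\dots,1)$ is trivial. For $R$, take an integer $m$ with $f+2/m<1$. Let $\cG$ consist of all $\phi\in\{1/m,2/m,\dots,1\}^K$ with $\sum_hW_h\phi_h\le f+2/m$. Rounding the realized sampling fractions upwards shows that, for large $N$, Lemma~\ref{lem:lower} covers every strategy that observes at most $n$ units. Thus $\liminf NR^2/(2L)\ge V^*(f+2/m)$. The right side tends to $V^*(f)$ as $m\to\infty$, by compactness, because $c$ is continuous on $(0,1]$ and tends to infinity at $0$.
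\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HT}]
Put $\pi=n/N$ and $e_i=Y_i-\Yb$. We use the coupling of H\'ajek \cite{Ha}. Let $s$ consist of the first $n$ units of a random order. Let $s'$ consist of the first $D$ units, where $D$ is an independent binomial variable with parameters $N$ and $\pi$. Since $\sum_ie_i=0$,
\[
E\Big(\sum_{i\in s'}e_i\,\Big|\,s\Big)=\alpha\sum_{i\in s}e_i,\qquad\alpha=1-\frac{E(n-D)_+}n-\frac{E(D-n)_+}{N-n}\ge1-\frac1{2\sqrt{N\pi(1-\pi)}} .
\]
Put $\xi=\alpha\pi^{-1}\sum_{i\in s}e_i$, which is $\alpha N$ times the error of the sample mean. Jensen's inequality and Lemma~\ref{lem:known}(b) give
\[
Ee^{\ip\theta\xi}\le\exp\{N\kappa(\pi)\ip{\Sigma_1\theta}\theta/2\}.
\]
Apply Lemma~\ref{lem:known}(c) on the span of the $e_i$, with $\mu_0=N(0,\gamma^{-1}\mathrm{Id})$ and $\mu=N(\lambda u,\gamma^{-1}\mathrm{Id})$, where $u$ is a unit vector along $\xi$. With probability at least $1-\delta$,
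\[
\lambda\|\xi\|\le L+\gamma\lambda^2/2+N\kappa(\pi)\sigma^2(\lambda^2+d/\gamma)/2 .
\]
Choosing the best constants $\lambda$ and $\gamma$ gives $\|\xi\|\le\sigma\sqrt{N\kappa(\pi)}\,(\sqrt{2L}+\sqrt d)$. Since $\alpha\to1$, the upper bound follows.

For the lower bound, fix $g>f$ with $g\ne1$, and fix $m>0$ with $mJ_f(g)<1$. Let $\lfloor mgL\rfloor$ units have a common value $x$ with $\|x\|^2=\sigma^2N/(mgL)$, and let the other units have the value $0$. This population belongs to $\cY$, and its mean is $(1+o(1))mgLx/N$. If there were $\lfloor mL\rfloor$ such units instead, the sample mean would be $(1+o_P(1))mLx/N$. By Lemma~\ref{lem:LR}, the sample mean is this close to $mLx/N$ with probability greater than $\delta$ in the actual population. Hence
\[
\liminf\frac{NR_{HT}^2}{2L\sigma^2}\ge\frac{m(g-1)^2}{2g}.
\]
Let $m$ increase to $1/J_f(g)$. By \eqref{eq:ratio}, the lower limit is at least $\kappa(f)$. The last assertion follows from Theorem~\ref{thm:minimax}, since $V^*(f)=\sigma^2c(f)$ for $K=1$.
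\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose first that all $\phi_h$ equal some $\phi_0\le1/2$. The class is contained in a class $\cY$ with suitable fixed $\sigma_h$, so we may use the strategy in the proof of Theorem~\ref{thm:minimax}. All inclusion probabilities now equal $\pi=(1-2\epsilon)\phi_0$, and $A$ and $B$ are multiples of $\sum_ie_i\otimes e_i$. After a successful pilot,
\[
\|A\|+\|B\|\le v:=Nc(\pi)\{\sigma^2/c(\phi_0)+\epsilon\},\qquad\tr(A+B)\le dv .
\]
As before, this gives $\limsup N(R'_\phi)^2/(2L)\le\sigma^2$.

For the lower bounds, let $u_1,u_2,u_3$ be unit vectors in a plane with $u_1+u_2+u_3=0$. Let $\Pi$ be the projection on this plane, so that $\sum_ju_j\otimes u_j=3\Pi/2$. Given a stratum $h$ and a small $t\ne0$, put $m=(1-\phi_h)/\phi_h$ and take the three types $(h,\,tu_j/m,\,m)$. For $l=1,2,3$, let $g^l_l=1+2t$, and let $g_j^l=1-t$ for $j\ne l$. By \eqref{eq:taylor}, these three types contribute
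\begin{align*}
&3t^2u_l&&\text{to }\mu(g^l),\\
&t^2\big\{\tfrac32(1-t)\Pi+3t\,u_l\otimes u_l\big\}&&\text{to }C^l:=\textstyle\sum_{h'}\phi_{h'}^{-1}(1-\phi_{h'})S_{h'}(g^l),\\
&3t^2\{1-\varrho(\phi_h)t+O(t^2)\}&&\text{to }\mathcal J_\phi(g^l).
\end{align*}
Condition \eqref{eq:class} implies $C\preceq C^l$, and $C^l$ has rank at most $2\le d$. Rescale the vectors of all types by a common factor so that $\|C^l\|=\sigma^2$. In terms of the quantities before rescaling, Lemma~\ref{lem:lower} then gives
\begin{equation}\label{eq:tri}
\liminf\frac{N(R'_\phi)^2}{2L\sigma^2}\ge\frac{\rho_\phi^2}{2\|C^l\|\,\mathcal J_\phi(g^l)},
\end{equation}
where the right side does not depend on $l$.

First use one stratum $h$ and $t>0$. Then $\rho_\phi=3t^2$ and $\|C^l\|=3t^2(1+t)/2$, so the right side of \eqref{eq:tri} is
\[
1+\{\varrho(\phi_h)-1\}t+O(t^2).
\]
It tends to $1$ as $t\to0$, which completes the proof for equal fractions not exceeding $1/2$. If $\phi_h>1/2$, then $\varrho(\phi_h)>1$, and it exceeds $1$ for small $t$.

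Finally, suppose that $\phi_h>\phi_{h'}$. Use the construction with $t>0$ in stratum $h$ and with $-t$ in stratum $h'$, with the same $l$ in both. Now $\rho_\phi=6t^2$ and $C^l=3t^2\Pi$. The right side of \eqref{eq:tri} is
\[
1+\tfrac12\{\varrho(\phi_h)-\varrho(\phi_{h'})\}t+O(t^2).
\]
It exceeds $1$ for small $t$, because $\varrho$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Put $q=1-f$ and $y=y_f(z)$. By \eqref{eq:y}, $y$ is even in $z$, $0\le y\le|z|$, and
\begin{equation}\label{eq:prod}
(e^{y+z}-q)(e^{y-z}-q)=f^2 .
\end{equation}
Both factors are positive. Hence $\psi_f(z)=\log\{(e^{y+z}-q)/f\}$ is an odd function, and $q+fe^{\psi_f(z)}=e^{z+y}$.

\emph{Upper bound.} Use a pilot and a Poisson sample with $\pi=(1-2\epsilon)f$, as in the proof of Theorem~\ref{thm:minimax}. After a successful pilot, $\sum_ie_i^2\le v:=N(\sigma^2+\epsilon)$. In the manner of \cite{Ca}, put
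\[
\Yh=N^{-1}\sum_{i=1}^NM_i+(N\lambda)^{-1}\sum_{i\in s}\psi_\pi(\lambda e_i).
\]
For either sign,
\[
E\exp\{\pm\lambda N(\Yh-\Yb)\}=\exp\Big\{\sum_{i=1}^Ny_\pi(\lambda e_i)\Big\}\le\exp\{c_1(\pi)\lambda^2v/2\}.
\]
Choosing the best $\lambda$ gives $N|\Yh-\Yb|\le\sqrt{2c_1(\pi)v\log(4/\delta)}$ with conditional probability at least $1-\delta/2$. The function $2y_\pi(z)/z^2$ extends continuously to $z=0$, jointly in $(\pi,z)$, and is at most $2/|z|$. Hence $c_1$ is continuous, and the upper bound follows on letting $\epsilon\to0$.

\emph{Lower bound.} Fix $z>0$, and put
\[
\pi_\pm=1-qe^{-y\mp z}=fe^{\pm\psi_f(z)-y\mp z}\in(0,1),\qquad g_\pm=f/\pi_\pm .
\]
The divergence form of $J_f$ gives $J_f(g_\pm)=\pm f\psi_f(z)-g_\pm(y\pm z)$. Put $D=g_--g_+>0$ and $S=g_-+g_+$. Then $J_f(g_+)+J_f(g_-)=zD-yS$, and this is positive because $g_+\ne g_-$.

Apply Lemma~\ref{lem:lower} with the two types $(1,\pm\sigma/\sqrt S,1)$ and the two vectors $(g_+,g_-)$ and $(g_-,g_+)$. It gives
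\[
\liminf\frac{NR^2}{2L\sigma^2}\ge\frac{D^2}{2S(zD-yS)}\ge\frac{2y}{z^2},
\]
where the last step is equivalent to $(D-2yS/z)^2\ge0$. Take the supremum over $z$.

\emph{The threshold.} Put $r=f/q$. Equation \eqref{eq:prod} can be written as $\cosh z=\cosh y+r\sinh y$. Thus $y\sim z^2/(2r)$ as $z\to0$, and $c_1(f)\ge1/r$. Equality holds if and only if
\[
\cosh z\le\cosh\frac{z^2}{2r}+r\sinh\frac{z^2}{2r}\qquad\text{for all }z .
\]
The coefficients of $z^0$ and $z^2$ on the two sides agree. For $j\ge2$, the coefficient of $z^{2j}$ on the left is at most that on the right if and only if $1\cdot3\cdots(2j-1)$ is at least $r^j$ for even $j$, or at least $r^{j-1}$ for odd $j$. If $r\le\sqrt3$, all these conditions hold, since $1\cdot3\cdots(2j-1)\ge3^{j-1}\ge3^{j/2}$. If $r>\sqrt3$, the condition for $j=2$ fails, and so the inequality fails near $z=0$. Finally, $r\le\sqrt3$ is equivalent to $f\le(3-\sqrt3)/2$.
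\end{proof}

\end{document}
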